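# Twin-ordered matrices in optimal space and constant query time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pilipczuk, Sokołowski and Zych-Pawlewicz represent a $d$-twin-ordered binary $n\times n$ matrix in $O_d(n)$ bits, with query time $O(\log\log n)$ and construction time $O_d(n\log n\log\log n)$. We obtain $O(dn)$ bits, which is optimal in both $d$ and $n$, with linear deterministic construction. Queries take constant worst-case time for every fixed $d$, and even for polylogarithmic $d$. For fixed $d$ we also support entry updates in constant expected time within $O_d(n)$ bits. The same method gives constant-time range counting in compactly stored pattern-avoiding permutations, answering a question of Kozma and Opler.

## 1. Introduction

A *division* of a matrix partitions its rows and its columns into intervals, called *blocks*. A row block and a column block determine a *zone*. A *contraction sequence* starts with singleton blocks and merges two consecutive row blocks or two consecutive column blocks at each step, until one zone remains. A binary matrix is *$d$-twin-ordered* if it has a contraction sequence in which every block always contains at most $d$ non-constant zones [1, 5].

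As in [1], the input is a list of $\ell$ disjoint rectangles whose union is the set of 1-entries. A list with $\ell=O(dn)$ always exists [1].

We use the standard word RAM with multiplication and $\Theta(\log n)$-bit words. Space bounds include all lookup tables. Logarithms are binary, and constants in $O(\cdot)$ are absolute unless subscripted. We assume that $n$ exceeds an absolute constant, since smaller instances can be tabulated.

### Previous and new bounds

For fixed $d$, the table compares our results with the best earlier bounds known to us.

| Source | Bits | Entry query | Entry flip |
|---|---|---|---|
| Pilipczuk, Sokołowski, Zych-Pawlewicz [1] | $O_d(n)$ | $O(\log\log n)$ | not supported |
| [1, Appendix A] | $O_d(n^{1+\varepsilon})$ | $O(1/\varepsilon)$ | not supported |
| Bosek et al. [2] | $O_d(n\log n)$ | $O(\log\log n)$ expected | $O(\log\log n)$ expected |
| **Theorem 1** | $O(dn)$ | $O(1)$ | not supported |
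| **Theorem 2** | $O(d^2n)$ | $O(1)$ expected | $O(1)$ expected |

The first structure takes $O_d(n\log n\log\log n)$ time to build, and the constant in its space analysis is at least exponential in $d$.

For permutations avoiding a fixed pattern, Kozma and Opler [3] obtain linear bit space, constant-time evaluation of the permutation and its inverse, and $O(\log\log n)$-time rectangle counting. They ask whether counting can be done in constant time.

Put
$$T(c,n)=\min\left\{1+\frac{\log c}{\log\log n},\ \log\log\log n\right\}.$$
This is at most $1+a$ when $c\le(\log n)^a$.

**Theorem 1.** Let $1\le d\le n$. Every $d$-twin-ordered binary $n\times n$ matrix has a representation of $O(dn)$ bits that returns any entry in worst-case time $O(T(d,n))$. It can be built deterministically in time $O(dn+\ell)$, without knowing $d$ or a contraction sequence. Every representation of these matrices needs $\Omega(dn)$ bits in the worst case.

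**Theorem 2.** Let $1\le d\le(\log n)/200$ be given. A binary $n\times n$ matrix that remains $d$-twin-ordered can be maintained in $O(d^2n)$ bits so that each entry query and each entry flip takes $O(1)$ expected time, without amortization. Initialization takes $O(d^2n+\ell)$ time.

As in [1], the initial construction may use more memory than the finished structure.

Theorem 1 follows from a result about rectangle sums. For $c\ge1$, call a finite set $P\subseteq\mathbb Z^2$ **$c$-sparse** if, for every $k$ and every partition of each axis into at most $k$ intervals, at most $ck$ of the resulting zones meet $P$.

**Theorem 3.** Let $A$ be an $n\times n$ matrix with entries in $\{-2,\dots,2\}$ and $c$-sparse support, given by the list of its $m$ nonzero entries. Put
$$S=m\log\frac{2cn}{m}+\frac{cn}{(\log n)^{1/7}}=O(cn),$$
where the first term is $0$ if $m=0$. In deterministic time $O(n+S)$, without knowing $c$, one can build a structure of $O(S)$ bits that returns the sum of $A$ over any rectangle in worst-case time $O(T(c,n))$.

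Section 7 applies these results to permutations and graphs.

### Method and credit

General orthogonal point location is subject to the predecessor lower bound [10], as noted in [1]. We use sparsity to reduce each query to a constant number of predecessor searches among only $O(c\log n)$ keys. Fusion trees perform such searches in constant time for polylogarithmic $c$. This costs a polylogarithmic factor in space, which five rounds of tiling remove.

Regular tilings at several scales come from [1]. Kozma and Opler [3] combine coarse divisions with table lookup. Kozma, Lee and Opler [4] use the discrete derivative of a twin-ordered matrix for multiplication, and observe that it has $O(dn)$ nonzero entries. Lemma 4 extends that bound to every division. Our removal of light rows and columns is modelled on degeneracy arguments for sparse graphs [15]. We also use two-level sampling as in rank structures [13], and global rebuilding [14] as in [2].

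We use two data structures as black boxes. Each stores $k$ word-sized keys with associated words in $O(k)$ words, and is built deterministically in $O(k\log(2k))$ time.

- A fusion tree answers predecessor queries in time $O(1+\log k/\log\log n)$ [7, 8].
- A static dictionary answers lookups in $O(1)$ time [9].

As usual for these structures, a fixed number of constants depending only on the word length are available.

## 2. The derivative is sparse

Write $[n]=\{0,\dots,n-1\}$ and index matrices from $0$. When $s$ divides $n$, an *$s$-tile* is a square $[Is,(I+1)s)\times[Js,(J+1)s)$ with $I,J\in[n/s]$. It is *dyadic* if $s$ is a power of two.

Sparsity has three elementary properties.

- **(S1)** Subsets, translates and transposes of a $c$-sparse set are $c$-sparse. The union of a $c$-sparse set and a $c'$-sparse set is $(c+c')$-sparse.
- **(S2)** If $P$ is $c$-sparse and $f,g$ are nondecreasing, then $\{(f(x),g(y)):(x,y)\in P\}$ is $c$-sparse. Indeed, preimages of intervals are intervals.
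- **(S3)** A $c$-sparse subset of $[n]^2$ meets at most $cn/s$ of the $s$-tiles. In particular, it has at most $cn$ points.

Define prefix sums and the discrete derivative by
$$\Sigma_A(i,j)=\sum_{x<i,\ y<j}A[x,y],$$
$$\Delta M[x,y]=M[x,y]-M[x-1,y]-M[x,y-1]+M[x-1,y-1],$$
where entries with a negative index are $0$. Any rectangle sum is a signed sum of four prefix sums. Telescoping gives
$$M[i,j]=\Sigma_{\Delta M}(i+1,j+1).\tag{1}$$

**Lemma 4.** If $M$ is $d$-twin-ordered, then the support of $\Delta M$ is $(4d+2)$-sparse. In particular, it is $6d$-sparse for $d\ge1$.

*Proof.* Fix a witnessing contraction sequence, and partitions of the two axes into at most $k$ intervals each. Points in row $0$ or column $0$ meet at most $2k$ zones. To count the zones met by other points, intersect all intervals with $\{1,\dots,n-1\}$ and discard the empty ones.

For a row interval $I$, let $\hat I=I\cup\{\min I-1\}$. Let $t(I)$ be the first time at which $\hat I$ lies in one row block of the contraction sequence. Define $\hat J$ and $t(J)$ likewise for column intervals. Since $|\hat I|,|\hat J|\ge2$, step $t(I)$ merges rows and step $t(J)$ merges columns. Hence $t(I)\ne t(J)$.

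Fix $I$. We claim that at most $2d$ intervals $J$ satisfy $t(J)>t(I)$ and have a support point in $I\times J$.

Consider the division at time $t(I)$, and let $R\supseteq\hat I$ be its row block. Suppose $J$ is such an interval, with support point $(x,y)$. Since $\Delta M[x,y]\ne0$, there is $y'\in\{y-1,y\}\subseteq\hat J$ with $M[x,y']\ne M[x-1,y']$. Let $C$ be the column block containing $y'$. The zone $R\times C$ is non-constant, so there are at most $d$ possibilities for $C$.

The interval $\hat J$ meets $C$. It is not contained in $C$, because $t(J)>t(I)$. Thus $\hat J$ contains both $z-1$ and $z$ for some $z\in\{\min C,\max C+1\}$, and so $z\in J$. The intervals $J$ are disjoint, so each $C$ accounts for at most two of them. This proves the claim.

Summing over $I$ gives at most $2dk$ zones with $t(I)<t(J)$. By symmetry there are at most $2dk$ with $t(J)<t(I)$. The total is at most $(4d+2)k$. ∎

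## 3. Fast queries with polylogarithmic overhead

**Lemma 5.** Let $A$ be an $N\times N$ matrix with $O(\log N)$-bit integer entries and $c$-sparse support $P$, given by its nonzero entries. In time $O(cN\log^2N)$, without knowing $c$, one can build a structure of $O(cN\log N)$ words that returns prefix sums in time $O(T(c,N))$.

Here words have $\Theta(\log N)$ bits. In all our applications, $\log N=\Theta(\log n)$.

*Proof.* Pad with zeros to the next strictly larger power of two. We may then assume that $N$ is a power of two and that queries $(i,j)$ lie in $[N]^2$.

**A quadtree for a set of query coordinates.** Let $X=\{x_0<\dots<x_{K-1}\}$ and $Y=\{y_0<\dots<y_{K-1}\}$ be subsets of $[N]$, where $K$ is a power of two. Put $G[a,b]=\Sigma_A(x_a,y_b)$.

Let $f(x)$ be the largest $a$ with $x_a\le x$, or $0$ if there is none. Define $g$ from $Y$ likewise. By (S2), the image $P'\subseteq[K]^2$ of $P$ under $(f,g)$ is $c$-sparse.

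Starting from $[K]^2$, split a square into its four quadrants whenever it meets $P'$ and has side greater than $1$. The resulting *leaves* partition $[K]^2$. If $(a,b)$ lies in a leaf with top-left cell $(a_0,b_0)$, then
$$G[a,b]=G[a_0,b]+G[a,b_0]-G[a_0,b_0].\tag{2}$$
Indeed, the difference of the two sides is the sum of $A$ over $[x_{a_0},x_a)\times[y_{b_0},y_b)$. If the leaf is a single cell, this rectangle is empty. Otherwise the leaf avoids $P'$, and $(f,g)$ maps the rectangle into the leaf, so the rectangle avoids $P$.

For each leaf, store its position and the values of $G$ on its top row and left column. By (2), a query takes constant time once its leaf is known.

By (S3), at most $cK/s$ squares of side $s$ are split. The sides of the four children of such a square sum to $2s$. Therefore
$$\sum_{\text{leaves }Q}\operatorname{side}(Q)\le K+2cK\log K.\tag{3}$$

The left side also counts incidences between rows and leaves. For $K\ge2$, call *light* the $K/2$ rows that meet the fewest leaves, breaking ties arbitrarily. Each meets at most $2+4c\log K$ leaves, since otherwise the remaining $K/2$ rows would violate (3). Define light columns likewise. For $K=1$, the only row and column are light.

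The leaves meeting a row partition it into intervals. For each light row, store the left endpoints of these intervals in a fusion tree, with pointers to the leaves. Do the same for light columns. We can now find $G[a,b]$ in time $O(1+\log c/\log\log N)$ whenever row $a$ or column $b$ is light.

**Removing light coordinates.** Start with $X=Y=[N]$ and build the structure above. Remove the coordinates of light rows from $X$ and those of light columns from $Y$. Repeat on the remaining coordinates, building a new quadtree, until none remain.

Record the round in which each coordinate is removed, and its position in $X$ or $Y$ in each round where it is present. Given $(i,j)$, go directly to the first round in which either coordinate is removed. Both are present in that round and one is light. That round's structure therefore answers the query.

The values of $K$ are $N,N/2,\dots,1$. By (3), the leaves, stored values and fusion trees occupy $O(cN\log N)$ words in total. The position arrays occupy $O(N\log N)$ words.

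Each round's quadtree can be built in $O(cN\log N)$ time by recursively partitioning the images of the at most $cN$ points. All stored values of $G$ are prefix sums of $A$. Compute them in one sweep over the rows, maintaining column totals in a balanced binary tree of partial sums. This costs $O(\log N)$ per point and per value. Building the fusion trees costs $O(\log N)$ per key. The total time is $O(cN\log^2N)$.

**A second search, for large $c$.** This part is needed only for the term $\log\log\log N$ in $T$. It locates a leaf in the first round's quadtree, where $P'=P$.

Let $\sigma_{-1}=1$ and $\sigma_h=2^{2^h}$ for $0\le h\le H$, where $H$ is maximal with $\sigma_H\le N$. For each $h\ge0$, store the $\sigma_h$-tiles meeting $P$ in a dictionary. Give each such tile a table that lists, for each of its $\sigma_{h-1}$-tiles, the leaf containing that tile if there is one.

Such a table has at most $2\sigma_h$ entries, so each level uses $O(cN)$ words by (S3). Treat the whole square as level $H+1$, with a table for its $(N/\sigma_H)^2<N$ tiles of side $\sigma_H$. Each table entry is computed by descending the quadtree. Since $H\le\log\log N$, the space and construction bounds still hold.

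On a query, binary search for the least $h\ge0$ such that the $\sigma_h$-tile containing the query meets $P$. Take $h=H+1$ if there is none. The $\sigma_{h-1}$-tile containing the query avoids $P$ or is a single cell, so it lies in one leaf. The table gives that leaf. This takes $O(\log\log\log N)$ time.

Running the two searches in lockstep gives time $O(T(c,N))$. ∎

## 4. Proof of Theorem 3

### 4.1 One tiling step

Let $B$ be an $N\times N$ matrix and let $p$ divide $N$. Suppose a binary matrix $E$ of order $N/p$ *marks* $t$ of the $p$-tiles, including every tile where $B$ has a nonzero entry. Let $B/p$ be the matrix of tile sums.

The *row ribbon* $W$ is the $p\times pt$ matrix obtained by placing the marked tiles of $B$ side by side in row-major order. The *column ribbon* $W'$ is the row ribbon of $B^{\mathsf T}$ with marks $E^{\mathsf T}$.

**Lemma 6.** A prefix sum of $B$ can be computed in constant time from $O(1)$ prefix-sum queries to $B/p$, $E$, $W$ and $W'$. If one query coordinate is divisible by $p$, the ribbons are queried only at column coordinates divisible by $p$.

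*Proof.* Write the query as $i=Ip+x$ and $j=Jp+y$, with $0\le x,y<p$. Split $[0,i)\times[0,j)$ into three parts.

1. The sum over $[0,Ip)\times[0,Jp)$ is $\Sigma_{B/p}(I,J)$.

2. The part $[Ip,i)\times[0,j)$ is empty if $x=0$. Otherwise, let $u$ count the marks in rows of $E$ before row $I$, and let $v$ count the marks in row $I$ before column $J$. Put $e=E[I,J]$ if $y>0$, and $e=0$ otherwise. Unmarked tiles are zero, so the sum is
$$\Sigma_W(x,\,p(u+v)+ey)-\Sigma_W(x,\,pu).$$

3. The part $[0,Ip)\times[Jp,j)$ is empty if $y=0$. Otherwise, let $u'$ count the marks in columns before $J$, and let $v'$ count the marks in column $J$ before row $I$. The sum is
$$\Sigma_{W'}(y,\,p(u'+v'))-\Sigma_{W'}(y,\,pu').$$

Each of $u,v,e,u',v'$ is a rectangle sum of $E$. The last assertion follows from the displayed formulas. ∎

### 4.2 Five steps suffice

Pad $A$ with zeros so that $n$ is a power of two. This changes $S$ by at most a constant factor. Put $L=\log n$, and let $q$ be the power of two with $L^{1/6}/2<q\le L^{1/6}$. Set
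$$(s_0,\dots,s_5)=(1,q^2,q^3,q^5,q^9,q^{17}),\qquad p_h=s_{h+1}/s_h.$$
Then $p_h=s_h/q$ for $1\le h\le4$.

For $h\ge1$, let $E_h$ be the binary matrix marking exactly the $s_h$-tiles that meet the support of $A$. Define families of matrices by
$$\mathcal A_0=\{A\},\qquad \mathcal A_{h+1}=\{B/p_h:B\in\mathcal A_h\}\cup\{E_{h+1}\}.$$

By induction, $\mathcal A_h$ has at most $h+1$ members. They have order $n/s_h$ and entries of absolute value at most $2s_h^2$. For $h\ge1$ their supports lie in the support of $E_h$, which is $c$-sparse by (S2).

For $0\le h\le4$, apply Lemma 6 to every $B\in\mathcal A_h$, with tile side $p_h$ and marks $E_{h+1}$. There are only five steps. A query to $A$ therefore becomes $O(1)$ queries to members of $\mathcal A_5$ and to $O(1)$ ribbons. These are the only objects we store.

The lists of nonzero entries of all these matrices and ribbons have length at most $m$. They can be computed in $O(n+m)$ time by radix sorting by tile, numbering the marked tiles, and scanning.

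### 4.3 The top level

Store each member of $\mathcal A_5$ using Lemma 5. Since $L=\Theta(q^6)$, both the number of bits and the construction time are
$$O(cnL^2/q^{17})=O(cn/q^5).$$
Queries take $O(T(c,n))$ time.

### 4.4 Ribbons of levels 1 to 4

By (S3), a ribbon of level $h\in\{1,2,3,4\}$ has at most
$$p_h^2\cdot\frac{cn}{s_{h+1}}=\frac{cn\,p_h}{s_h}=\frac{cn}{q}$$
entries. We can thus compute all its prefix sums in $O(cn/q)$ time.

Store $\Sigma_W(x,z)$ in $O(L)$ bits whenever $L$ divides $z$. For every $(x,z)$, also store
$$\Sigma_W(x,z)-\Sigma_W(x,L\lfloor z/L\rfloor).$$
This difference has absolute value at most $2s_h^2p_hL=L^{O(1)}$, so it fits in a fixed-width field of $O(\log L)$ bits. The total space is $O(cn\log L/q)$ bits, and a query takes constant time.

### 4.5 Ribbons of level 0

Put $b=q^2$. A ribbon $W$ of level $0$ consists of the $t\le cn/b$ nonzero $b$-tiles of $A$, or of $A^{\mathsf T}$.

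**Encoding.** Define the *quadtree code* of a dyadic square as follows.

- An all-zero square is encoded by `0`.
- A nonzero single cell is encoded by `1` followed by two bits for its value.
- Any other square is encoded by `1` followed by the codes of its four quadrants.

For a given side length, this code is prefix-free. A square containing $\nu$ nonzero dyadic squares, counting itself, has a code of length at most $1+4\nu$. The code of a $b$-tile also has length at most $4b^2$, since its quadtree has at most $4b^2/3$ nodes.

By (S3), the number of nonzero dyadic squares of $A$ is at most
$$\sum_{r\ge0}\min\{m,\ cn/2^r\}=O\!\left(m\log\frac{2cn}{m}\right).$$
Up to a constant factor, this bounds the total code length of the tiles of $W$.

**Sampling.** Append between $1$ and $q$ zero tiles to $W$ so that it splits into *groups* of $q$ tiles. Store the concatenation of all tile codes, followed by $L$ zeros. A group's code has at most $4q^5\le L/4$ bits for sufficiently large $n$.

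For each group, starting at column $z$, record its position in the code and the $b+1$ values $\Sigma_W(x,z)$, $0\le x\le b$. For every $L$-th group, starting with the first, store these numbers in $O(L)$ bits each. For the other groups, store the differences from the preceding fully stored group. These have absolute value $L^{O(1)}$ and take $O(\log L)$ bits each. The samples occupy
$$O\big((t/q)\,b\log L+bL\big)=O(cn\log L/q)$$
bits.

**Queries.** Build a table indexed by strings of $\lfloor L/4\rfloor$ bits. If a string begins with the codes of $q$ tiles, its table entry holds all prefix sums of the corresponding $b\times qb$ matrix. The table takes $n^{1/4}L^{O(1)}$ bits and construction time.

To answer a query, read $\lfloor L/4\rfloor$ bits from the start of its group. Add the appropriate table value to the sampled prefix sum. This takes constant time.

**Construction.** Radix sort the nonzero entries by tile, and within each tile by the order in which the quadtree visits cells. The latter order can be tabulated once. During a recursive traversal, a square is nonzero exactly when it contains the next unread entry. Each code is therefore produced in time linear in its length.

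To compute the samples, scan the groups while keeping $b$ running row totals. This costs $O(1)$ per nonzero entry and $O(b)$ per group, for a total of $O(m+cn/q)$.

### 4.6 Total cost

We have $\log L/q=O(L^{-1/7})$. The structure therefore uses $O(S)$ bits and is built in $O(n+S)$ time. A query takes $O(T(c,n))$ time. The value $c$ was used only in the analysis. This proves Theorem 3. ∎

## 5. Proof of Theorem 1

**Upper bound.** An input rectangle $[i,i')\times[j,j')$ contributes $+1$ to $\Delta M$ at $(i,j)$ and $(i',j')$, and $-1$ at $(i,j')$ and $(i',j)$. Discard positions outside $[n]^2$, radix sort, add contributions at equal positions, and remove zeros. This lists the nonzero entries of $\Delta M$ in time $O(n+\ell)$.

These entries lie in $\{-2,\dots,2\}$, and the support is $6d$-sparse by Lemma 4. Apply Theorem 3 and answer queries by (1).

**Lower bound.** Let $d\ge2$. Consider block-diagonal matrices with $\lfloor n/d\rfloor$ arbitrary binary $d\times d$ diagonal submatrices, followed if necessary by a smaller zero one.

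First contract each diagonal submatrix to one zone. Throughout this stage, every block has at most $d$ non-constant zones. Then alternately merge the first two row blocks and the first two column blocks. Throughout this stage, every block has at most two non-constant zones.

All these matrices are thus $d$-twin-ordered, and there are $2^{d^2\lfloor n/d\rfloor}\ge2^{dn/2}$ of them.

For $d=1$, take the $2^n$ matrices whose columns are all equal. Merging all columns, and then merging rows from the top, shows that they are $1$-twin-ordered.

Distinct matrices need distinct representations, so $\Omega(dn)$ bits are necessary. ∎

## 6. Proof of Theorem 2

We will encode each tile of side $\Theta((\log n)/d)$ by one integer. The resulting smaller matrix can then be rebuilt periodically within our space bound. This requires a static structure for matrices with large entries.

Call an integer matrix *Sidon* if, for any entries $u,v,u',v'$, the equation $u+v=u'+v'$ implies $\{u,v\}=\{u',v'\}$.

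**Lemma 7.** Let $\Lambda$ be an $N\times N$ Sidon matrix with $O(\log N)$-bit entries. Suppose $A=\Delta\Lambda$ has $c$-sparse support, where $c\le\log N$. From the list of nonzero entries of $A$, one can build a structure that returns entries of $\Lambda$ in $O(1)$ time. It uses $O(cN)$ construction time and $O(cN)$ words, including working memory.

*Proof.* Pad $A$ with zeros so that $N$ is a power of two. This repeats the last row and column of $\Lambda$, so it preserves the Sidon property.

Use the construction of Section 4 with $N$ in place of $n$, but store the ribbons differently.

- At levels $1$ to $4$, store all prefix sums in full. This takes $O(cN/q)$ words and time.
- At level $0$, store in full the prefix sums whose column coordinate is divisible by $b$. There are at most $cN/b$ marked tiles, so this takes $O(cN)$ words and time, using running row totals.

Lemma 5 already permits large entries at the top level. By Lemma 6, we obtain $\Sigma_A(i,j)$ in constant time whenever $b$ divides $i$ or $j$.

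If $(i,j)$ lies in the $b$-tile with top-left cell $(i_0,j_0)$, then
$$\Lambda[i,j]=\Sigma_A(i_0,j+1)+\Sigma_A(i+1,j_0)-\Sigma_A(i_0,j_0)+\sum_{x=i_0}^{i}\sum_{y=j_0}^{j}A[x,y].\tag{4}$$
The first three terms are available in constant time. The last vanishes in unmarked tiles.

We store each marked tile of $\Lambda$ separately. Queries to $E_1$ tell us whether a tile is marked and give its row-major number. It remains to represent a marked tile containing $k$ nonzero entries of $A$ in $O(b+k)$ words and time.

The representation is a list of values, together with an index into that list for every cell. The list contains the values on the tile's first row and column, and at its other cells where $A$ is nonzero. Repeated values are allowed. Its length is at most $\min\{2b+k,b^2\}$, so the $b$ indices of one row fit in a word.

Compute the first row and column from (4) in $O(b+k)$ time. Build the other rows from top to bottom, each from left to right. At a nonzero entry of $A$, compute the new value from the definition of $\Delta$ and append it to the list.

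Now suppose row $x$ is known through column $y$, and $A[x,z]=0$ for $y<z\le y'$. Then $\Lambda[x,z]-\Lambda[x-1,z]$ is constant for $y\le z\le y'$. There are two cases, distinguished by the known values in column $y$.

- If the constant is zero, copy the indices of this segment from row $x-1$.
- If it is nonzero, apply the Sidon property to
$$\Lambda[x,z]+\Lambda[x-1,z-1]=\Lambda[x-1,z]+\Lambda[x,z-1].$$
Since $\Lambda[x,z]\ne\Lambda[x-1,z]$, we get $\Lambda[x,z]=\Lambda[x,z-1]$. Fill the segment with the index of $(x,y)$.

Either case takes $O(1)$ shifts, masks and multiplications. There are $O(b+k)$ maximal segments. Summing $O(b+k)$ over the marked tiles gives $O(cN)$. ∎

### Encoding tiles

Deleting rows or columns preserves being $d$-twin-ordered, by restricting the contraction sequence. Appending zero rows and columns also preserves it for $d\ge1$: contract the original matrix first, after which at most one zone is ever non-constant. We may therefore assume that $n$ is a power of two.

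Put $L=\log n$. Let $\beta$ be the largest power of two with $49d\beta\le L/4$. The hypothesis on $d$ gives $\beta\ge1$. Put $N=n/\beta$, so that $\sqrt n\le N=O(dn/L)$.

Every $\beta$-tile $Z$ of $M$ is $d$-twin-ordered. By Lemma 4 and (S3), $\Delta Z$ has at most $\sum_{r\ge0}6d\beta/2^r=12d\beta$ nonzero dyadic squares. Its quadtree code has at most $49d\beta\le L/4$ bits.

Pad this code to $\lfloor L/4\rfloor$ bits and read it as an integer $z<n^{1/4}$. Give $Z$ the *label* $z+nz^2$. Let $\Lambda$ be the $N\times N$ matrix of labels.

The matrix $\Lambda$ is Sidon. Indeed, a sum of two labels determines both $z+z'$ and $z^2+z'^2$, and hence $\{z,z'\}$.

We claim that $\Delta\Lambda$ has $26d$-sparse support. Let $P'\subseteq[N]^2$ be the set of tiles meeting the support of $\Delta M$. Let $U$ be the union of row $0$, column $0$, and the four translates $P'+(\epsilon,\epsilon')$ with $\epsilon,\epsilon'\in\{0,1\}$. By (S1) and (S2), $U$ is $(24d+2)$-sparse.

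If $(I,J)\in[N]^2\setminus U$, then $\Delta M$ vanishes on the four tiles indexed by $\{I-1,I\}\times\{J-1,J\}$. On their union, $M[x,y]=u_x+v_y$ for some vectors $u,v$. One of these vectors is constant, since otherwise $M$ would take at least three values. So the four tiles agree in horizontal pairs or in vertical pairs, and $\Delta\Lambda[I,J]=0$. This proves the claim.

Since $26d\le\log N$, Lemma 7 applies to $\Lambda$ at all times.

Precompute a table that, given a tile's code and a cell, returns that cell's bit. It also returns the code after flipping the bit, whenever that code has at most $L/4$ bits. The table takes $n^{1/4}L^{O(1)}$ bits and time. A query or flip in $M$ now reduces to $O(1)$ reads and writes of entries of $\Lambda$.

### Maintaining the labels

Divide the writes into epochs of $dN$ writes. Let $\Lambda_e$ be the matrix at the start of epoch $e$, and set $\Lambda_{-1}=\Lambda_0$, treating epoch $-1$ as empty. During epoch $e$, keep:

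- the structure of Lemma 7 for $\Lambda_{e-1}$, and the list of nonzero entries of $\Delta\Lambda_{e-1}$;
- for each of epochs $e-1$ and $e$, a hash table of the last value written at each changed position;
- for each of these two epochs, a log of the changes to $\Delta\Lambda$, at most four per write.

The hash tables have $dN$ buckets and use universal hashing with chaining. A read consults the two tables, newest first, and then the static structure. A write reads the old value and updates the current table and log. Both take $O(1)$ expected time.

During epoch $e$, also run the following background task. Radix sort the list for $\Delta\Lambda_{e-1}$ together with the log of epoch $e-1$, and combine equal positions to obtain $\Delta\Lambda_e$. Build the structure of Lemma 7 for $\Lambda_e$, and initialize a hash table for the next epoch.

This task takes $O(dN)$ steps. Executing a constant number of them per write completes it within the epoch. All data fit in a constant number of reusable memory regions of $O(dN)$ words each. The total space is $O(dNL)=O(d^2n)$ bits.

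### Initialization

Build the structure of Theorem 1, and group the nonzero entries of $\Delta M$ by $\beta$-tile. To list $\Delta\Lambda_0$, it suffices to evaluate it on $U\cap[N]^2$. This requires the labels of $O(dN)$ tiles.

For a tile $Z$, the matrix $\Delta Z$ agrees with $\Delta M$ outside its first row and column. That row and column are obtained from $O(\beta)$ entry queries. As in Section 4.5, the code is then computed in $O(d\beta)$ time. The total initialization time is $O(d^2N\beta+\ell)=O(d^2n+\ell)$. This proves Theorem 2. ∎

## 7. Consequences

Fix a permutation pattern $\pi$ of length at least two. Let $s_\pi$ be its Stanley–Wilf limit, the exponential growth rate of the number of $\pi$-avoiding permutations. The following answers the range-counting question of [3], within the same asymptotic space bound.

**Corollary 8.** For $n$ sufficiently large in terms of $\pi$, a $\pi$-avoiding permutation $\tau$ of length $n$ can be stored in $O(n\log(2s_\pi))$ bits so that the number of points $(i,\tau(i))$ in any rectangle is returned in $O(1)$ worst-case time. Construction takes $O(n\log(2s_\pi))$ time.

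*Proof.* Let $c_\pi$ be the Füredi–Hajnal limit of $\pi$. By Marcus and Tardos [11], in the form stated in [3], a $k\times k$ binary matrix avoiding $\pi$ has at most $c_\pi k$ ones. Cibulka [12] proved that $c_\pi=O(s_\pi^{9/2})$.

In any division of the permutation matrix of $\tau$, the matrix marking the nonempty zones avoids $\pi$. Otherwise, choosing one point from each zone of an occurrence would give an occurrence in $\tau$. The point set is therefore $c_\pi$-sparse. Apply Theorem 3 with $m=n$. ∎

For a graph, a contraction sequence starts with singleton parts and repeatedly merges two parts. Its width is at most $d$ if each part always has non-constant adjacency to at most $d$ other parts. The *twin-width* is the minimum width [5]. For an *ordered* graph, a pair of parts also counts when the order relation between them is non-constant.

Bonnet et al. [6] proved that a class of ordered graphs closed under induced subgraphs either has bounded twin-width, or has at least $\lfloor n/2\rfloor!$ non-isomorphic $n$-vertex members for every $n$.

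**Corollary 9.**

1. Fix $d\ge1$. After suitably numbering its vertices, every sufficiently large $n$-vertex graph of twin-width at most $d$ can be stored in $O(dn)$ bits with $O(1)$-time adjacency queries.
2. Let $\mathcal C$ be a class of ordered graphs closed under induced subgraphs, with vertices named by their ranks. Either its $n$-vertex members need $\Omega(n\log n)$ bits in the worst case, or they can be stored in $O_{\mathcal C}(n)$ bits with constant-time adjacency queries.

*Proof.* For (1), number the vertices in the leaf order of the contraction tree. Every part is then an interval. Using the same partition for rows and columns gives at most $d+1$ non-constant zones per block, counting the diagonal.

Perform each contraction first on rows and then on columns. The intermediate division arises from the next symmetric one by splitting one block, so it has at most $d+2$ non-constant zones per block. The adjacency matrix is thus $(d+2)$-twin-ordered, and Theorem 1 applies.

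For (2), by [6] we may assume that $\mathcal C$ has twin-width at most some $d\ge1$. Renumber the vertices as above, and let $\tau(i)$ be the original rank of vertex $i$. Define the comparison matrix $K_\tau$ by $K_\tau[i,j]=1$ exactly when $\tau(i)<\tau(j)$. The argument for (1) shows that both the adjacency matrix and $K_\tau$ are $(d+2)$-twin-ordered.

If $\tau$ contains a pattern $\pi$, then $K_\pi$ is obtained from $K_\tau$ by deleting rows and columns. It is therefore also $(d+2)$-twin-ordered. By Theorem 1, only $2^{O(dk)}$ matrices of order $k$ have this property, and this is less than $k!$ for large $k$. Since $K_\pi$ determines $\pi$, the permutation $\tau$ avoids a fixed pattern depending only on $d$.

By [3], $\tau^{-1}$ can be stored in $O_d(n)$ bits and evaluated in constant time. Use it to translate queries to the structure from (1). ∎

**Remaining questions.** We do not know whether constant query time is possible in $O(dn)$ bits for all $d\le n$; our bound for unrestricted $d$ is $O(\log\log\log n)$. The space in Theorem 2 is optimal in $n$, but exceeds the lower bound by a factor of order $d$.
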